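# Exact phase diagram and critical tunneling splittings for competing trajectories in a 2D potential

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve, in the semiclassical limit $\gamma\to\infty$, the 2D model of a quantum bifurcation proposed by Benderskii, Vetoshkin, Kats and Trommsdorff. The straight instanton is the only path of least action up to $\alpha_c=1/(1+\omega)$. In the rest of the parameter region they considered there are exactly two such paths, and no further bifurcation occurs. Near $\alpha_c$ we obtain the splitting of every nonresonant low-lying doublet in closed form, including a weak anisotropy, with a proved relative error $O(\gamma^{-1/2})$. For the ground doublet the same accuracy holds uniformly across the region. At the bifurcation, the splittings of the first three transverse doublets obey the parameter-free relation $\Delta_{00}\Delta_{02}/\Delta_{01}^2\to\Gamma(1/4)^4/16\pi^2$.

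## I. Introduction

A non-rigid molecule with two large-amplitude coordinates can tunnel between equivalent configurations along more than one route. In double proton transfer, for example, a change of the coupling turns one concerted path into two partly sequential ones. Benderskii, Vetoshkin, Kats and Trommsdorff [1] modeled this quantum bifurcation by a quartic potential with a control parameter $\alpha$, a transverse frequency $\omega$ and a semiclassical parameter $\gamma$. Their main result is a numerical curve for the ground state splitting at $\omega=1$, $\gamma=20$, whose prefactor peaks near $\alpha=0.56$.

Away from bifurcations the theory is well developed. Gaussian instanton formulas exist for ground [2,3] and excited [4] doublets, and related two-proton models have been diagonalized numerically [5]. Helffer and Sjöstrand [6] justified the expression of a splitting as a flux of WKB functions. Full expansions have been proved for an isolated nondegenerate instanton and for nondegenerate manifolds of instantons [6,7]. The flux formula was recently recovered from the instanton gas [8]. None of the Gaussian prefactors applies where instantons merge.

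Non-Gaussian crossovers are known in neighboring problems, notably noise-activated escape [9] and thermal tunneling rates [10]. The closest result is that of Berglund and Gentz [11], who derived the exponent $1/4$ and the quartic crossover integral for a Kramers rate at a pitchfork. That normal form is therefore expected here. It does not tell us which paths minimize the action, what the coefficients are, or how excited doublets behave. We settle these questions for the model of Ref. [1], with error estimates for the Schrödinger eigenvalues themselves.

Section II determines all paths of least action. Section III derives the splittings, Eqs. (21) and (23). Section IV adds the anisotropy, and Section V gives observable consequences. Section VI summarizes the results and their limits.

## II. Instantons of the model 2D potential

With $q=(X,Y)$, the Hamiltonian is $H=-\nabla^2/2\gamma+\gamma V$, where

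$$
V=\tfrac12(1-X^2)^2+\tfrac g2(X^2-\alpha)Y^2+\tfrac g4Y^4,\qquad g=\frac{\omega^2}{1-\alpha},\quad 0\le\alpha<1. \tag{1}
$$

Put $u=X^2$ and $v=Y^2$. Then

$$
V=\tfrac12\left(1-u-\tfrac12g\alpha v\right)^2+\tfrac12\omega^2uv+\tfrac g8(2-g\alpha^2)v^2 .
$$

So $V$ is positive outside the wells $q_\pm=(\pm1,0)$ whenever $g\alpha^2<2$. This includes the region treated in Ref. [1], which is $\alpha\le2/(2+\omega^2)$, or equivalently $g\alpha\le2$.

Every path between the wells crosses the line $\Sigma=\{X=0\}$. The least action is therefore $W^*=2\min S$, where

$$
S=\int_0^\infty\left(\tfrac12|\dot q|^2+V\right)dt,\qquad X(0)=0,\quad q(\infty)=q_+ .
$$

Minimizers exist by the direct method. They are analytic, approach $q_+$ exponentially, and satisfy

$$
\ddot X=X(2u-2+gv),\quad \ddot Y=gY(u+v-\alpha),\quad \dot Y(0)=0,\quad |\dot q|^2=2V. \tag{2}
$$

By an instanton we mean a minimizer joined to its mirror image in $\Sigma$. A *zero mode* is a nonzero decaying solution of the linearized equations with $\delta X(0)=\delta\dot Y(0)=0$.

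The phase diagram is governed by the line

$$
\alpha_c=\frac1{1+\omega}, \tag{3}
$$

on which $g\alpha^2<1$. We prove two statements.

* **(I)** For $\alpha\le\alpha_c$ the only instanton is $X=\tanh t$, $Y=0$, and $W^*=4/3$.
* **(II)** For $\alpha_c<\alpha\le2/(2+\omega^2)$ there are exactly two instantons. They are related by $Y\to-Y$ and have no zero mode.

Thus the equal-action and the instability criteria, which are distinguished in Ref. [1], select the same line.

### A. The straight path

Write $g=\ell(\ell+1)$ with $\ell>0$, so that $\alpha\le\alpha_c$ means $\ell\le\omega$. We apply Bogomolny's argument with the superpotential $U=X-X^3/3-\ell XY^2/2$, known from two-field soliton models [12]. Expansion shows that

$$
V=\tfrac12|\nabla U|^2+R,\qquad R=\tfrac12(\omega^2-\ell^2)Y^2+\tfrac18\ell(\ell+2)Y^4. \tag{4}
$$

Since $U=0$ on $\Sigma$ and $U(q_+)=2/3$,

$$
S=\tfrac23+\int_0^\infty\left(\tfrac12|\dot q-\nabla U|^2+R\right)dt .
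$$

For $\ell\le\omega$ the integral is nonnegative, and it vanishes only if $Y=0$ and $\dot X=1-X^2$. This proves (I).

The transverse stability operator of the straight path is $-\partial_t^2+\omega^2-g\,\mathrm{sech}^2t$. Its ground state is $\mathrm{sech}^\ell t$, with eigenvalue $\omega^2-\ell^2$. For $\alpha>\alpha_c$ the straight path is therefore not minimal. This linear threshold is familiar from dark-bright solitons, and the case $g=2$ is the integrable Ising–Bloch wall [13].

### B. The bent paths

Assume the conditions of (II). Replacing $(X,Y)$ by $(\min(|X|,1),|Y|)$ does not increase $S$. By analyticity and Eq. (2), a minimizer has $0<X\le1$ for $t>0$ and, up to reflection, $Y>0$.

**The case $g<2$.** The potential is strictly convex in $(u,v)$, and the kinetic term $\dot u^2/8u+\dot v^2/8v$ is convex. The minimizer with $Y>0$ is thus unique. Its second variation is

$$
\int_0^\infty\Big\{u\big[\partial_t(\delta X/X)\big]^2+v\big[\partial_t(\delta Y/Y)\big]^2+\delta u^2+g\,\delta u\,\delta v+\tfrac g2\delta v^2\Big\}dt,
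$$

with $\delta u=2X\delta X$ and $\delta v=2Y\delta Y$. This is strictly positive, so there is no zero mode.

**The case $g\ge2$.** Strict convexity fails, and we argue in four steps.

*i) Monotonicity and ordering.* Write

$$
V=\tfrac12(1-u)^2+\tfrac12\omega^2v+\tfrac g4v^2-\tfrac g2(1-u)v .
$$

Decreasing rearrangement of $1-X$ and $Y$ preserves the integrals of the first three terms and does not increase that of the last. It strictly lowers the kinetic term unless both functions are already monotone. Hence

$$
\sigma=\dot X/X\ge0,\qquad \nu=-\dot Y/Y\ge0,
$$

and both have only isolated zeros. Also $\nu(0)=0$ and $\nu(\infty)=\omega$.

Suppose there are two distinct minimizers with $Y>0$. Form the pairs $(\max X,\min Y)$ and $(\min X,\max Y)$. This does not increase the sum of the coupling terms $guv/2$, so the new pairs are again distinct minimizers. Call them 1 and 2, and let $\delta$ denote the value for 2 minus the value for 1.

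Then $\delta v\ge0$, and $\delta u<0$ for all $t>0$. Indeed, where $X_1=X_2$ we have $\ddot X_1\ge\ddot X_2$, and Eq. (2) forces $Y_1=Y_2$. The ordering then makes the velocities equal, so the two solutions would coincide.

*ii) An inequality along each minimizer.* Define

$$
h(u)=(2-g\alpha)u+\tfrac12(g-2)u^2,\qquad Z=\sigma+\nu,\qquad D=Z^2-h'(u).
$$

Equation (2) gives $\dot Z=D-2\sigma Z$. Since $\partial_t(v/u)=-2Zv/u$,

$$
\frac d{dt}\Big(\frac vuD\Big)=-2\sigma\,\frac vu\,\big[2Z^2+(g-2)u\big]. \tag{5}
$$

The right side is negative almost everywhere, and $vD/u\to0$ at infinity. Therefore $D>0$ for all $t>0$.

*iii) Proof that $\delta\nu<0$.* Put $\rho=u+v$ and $w=\dot\rho/2$, so that $w+\nu\rho=Zu$. The energy $|\dot q|^2-2V$ becomes

$$
\mathcal E=\frac{(w+\nu\rho)^2}{u}+h(u)-2\nu w-\nu^2\rho-1+g\alpha\rho-\tfrac g2\rho^2 . \tag{6}
$$

Regard it as a function of $u,w,\nu$ at fixed $\rho$. It is convex in $u$, and

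$$
\partial_u\mathcal E=-D,\qquad \partial_w\mathcal E=\frac{2(w+\nu v)}u,\qquad \partial_\nu\mathcal E=\frac{2v(w+\nu\rho)}u . \tag{7}
$$

The Wronskian $J=-Y_1Y_2\,\delta\nu$ vanishes at $t=0$ and $t=\infty$, and $\dot J=gY_1Y_2\,\delta\rho$. If $J\le0$ at some $t>0$, it has a nonpositive interior minimum. At that point $\delta\rho=0$, $\delta w\ge0$ and $\delta\nu\ge0$.

Pass there from the data of solution 1 to those of solution 2. Lowering $u$ from $u_1$ to $u_2$ strictly increases $\mathcal E$, by convexity and $D>0$. Raising $w$ and $\nu$ afterwards cannot decrease it, because along the way

$$
w+\nu v_2\ge w_1+\nu_1v_1=\sigma_1u_1\ge0 .
$$

But both solutions have $\mathcal E=0$. Hence $\delta\nu<0$ for all $t>0$.

*iv) Two incompatible sum rules.* Integrating the difference of the equations $\dot\nu=\nu^2-g(\rho-\alpha)$ gives

$$
g\int_0^\infty\delta\rho\,dt=\int_0^\infty\delta(\nu^2)\,dt<0 . \tag{8}
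$$

Equation (2) also implies the virial identity

$$
\tfrac12\ddot\rho=3\left(\tfrac12|\dot q|^2+V\right)-2(1-u)+g\alpha v .
$$

Here $\dot\rho$ vanishes at both ends and $\delta S=0$. Hence $\int(2\delta u+g\alpha\,\delta v)\,dt=0$, that is,

$$
2\int_0^\infty\delta\rho\,dt=(2-g\alpha)\int_0^\infty\delta v\,dt\ge0 . \tag{9}
$$

This contradicts Eq. (8) and proves uniqueness.

The same argument excludes a zero mode. Such a mode minimizes the nonnegative second variation. Since $\partial_X\partial_YV\ge0$, so does $(-|\delta X|,|\delta Y|)$, which is therefore also a zero mode. As in step i, it has $\delta X<0$ for $t>0$.

Now read $\delta$ as the linear variation and take $J=-Y^2\delta\nu$. The variation $\delta\mathcal E$ is conserved and vanishes at infinity, while $\delta S=0$ by stationarity. At a nonpositive minimum of $J$, Eq. (7) would give $\delta\mathcal E>0$. So $\delta\nu<0$ again. Moreover $\delta\nu=gY^{-2}\int_t^\infty Y^2\delta\rho\,dt'\to0$ at infinity. Thus Eqs. (8) and (9) both hold, which is impossible. This completes the proof of (II).

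## III. Splittings at the quantum bifurcation

### A. Wave functions and the flux integral

We need a flux formula whose error stays small when instantons merge. The method is that of Ref. [6], and we give the argument because uniformity in the parameters is essential.

In this subsection $V$ is any potential, smooth in $q$ and in its parameters, that is even in $X$ and positive apart from nondegenerate zeros at $q_\pm$. We assume that $V\to\infty$ at large $|q|$, locally uniformly in the parameters. All estimates hold in a neighborhood of a given parameter value, and hence on compact parameter sets.

Let $\omega_1,\omega_2$ be the well frequencies and $E_0=(\omega_1+\omega_2)/2$. In each $X$-parity sector the low eigenvalues of $H$ converge, with multiplicities, to the oscillator levels $E_0+k_1\omega_1+k_2\omega_2$ [6,14]. Fix $(n,m)$ such that $\mu=n\omega_1+m\omega_2$ has no other representation with nonnegative integers. We call this doublet *nonresonant*, and write $\Delta_{nm}=E_--E_+$ for its odd minus its even eigenvalue.

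*i) The action.* Let $d$ be the distance in the metric $2V\,dq^2$. Let $K$ be the compact set consisting of $q_+$ and the right halves of all instantons. The trajectories that tend to $q_+$ form a Lagrangian stable manifold, which depends smoothly on the parameters.

Along the half-instantons this manifold projects regularly onto the $q$ plane. Otherwise a decaying Jacobi field would vanish at some $t_0\ge0$. Continued by zero, it would be a nonsmooth null vector of the nonnegative second variation of the complete instanton, which is impossible. The projection is also one-to-one there, since two instantons that met could be spliced into a minimizer with a corner.

Near $K$, and for nearby parameters, the manifold is therefore a graph $\dot q=-\nabla W$, with $W$ smooth and

$$
|\nabla W|^2=2V,\qquad W(q_+)=0,\qquad W\ge d(q_+,\cdot).
$$

Instantons for nearby parameters stay close to $K$. Hence the function

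$$
F(y)=2W(0,y)
$$

has minimum $W^*$, attained at the points where instantons cross $\Sigma$.

*ii) The amplitude.* Put $T=\nabla W\cdot\nabla$, and let $q(t)$ be the trajectory from $q$ to $q_+$. We look for an approximate eigenfunction $Ae^{-\gamma W}$ with energy $E=E_0+\mu+\sum_{j=1}^Me_j\gamma^{-j}$, where

$$
A=A_0\sum_{j=0}^M\gamma^{-j}f_j,\qquad A_0(q)=\exp\int_0^\infty\Big[E_0-\tfrac12\nabla^2W(q(t))\Big]dt . \tag{10}
$$

The transport equations are

$$
(T-\mu)f_0=0,\qquad (T-\mu)f_j=\frac{\nabla^2(A_0f_{j-1})}{2A_0}+\sum_{i=1}^je_if_{j-i}. \tag{11}
$$

On Taylor series at $q_+$ the operator $T$ is triangular, with diagonal entries $k_1\omega_1+k_2\omega_2$. The value $\mu$ occurs once, so there is one solvability condition, which fixes $e_j$. A remainder $r$ vanishing to high order is removed by the convergent integral $\int_0^\infty e^{\mu t}r(q(t))\,dt$. Both operations are smooth in the parameters.

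In particular $f_0=\xi^n\eta^m$, where $T\xi=\omega_1\xi$, $T\eta=\omega_2\eta$, and $\xi,\eta$ reduce to the normal coordinates at $q_+$. Only factors with a positive exponent are needed, and nonresonance ensures that these exist.

Two properties follow by induction, because the Laplacian lowers an order of vanishing by at most two.

* The function $f_j$ vanishes at $q_+$ to order at least $n+m-2j$, by triangularity.
* If $l=m-2j>0$, then $f_j$ contains the factor $\eta^l$. The right side of Eq. (11) contains this factor, and dividing it out leaves an equation of the same type with the nonresonant value $\mu-l\omega_2$.

Choose a cutoff $\chi$ equal to one near $K$, and let $\phi=\mathcal N\chi Ae^{-\gamma W}$ have unit norm. In the variables $\sqrt\gamma\,(q-q_+)$, the first property shows that $\gamma^{(n+m)/2}A$ tends to a polynomial with leading term $\xi^n\eta^m$. This polynomial solves the oscillator equation, so it is a product of monic Hermite polynomials. The first correction to the norm vanishes by parity, and

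$$
\mathcal N^2=\frac{\gamma\sqrt{\omega_1\omega_2}}{\pi}\,\frac{(2\gamma\omega_1)^n(2\gamma\omega_2)^m}{n!\,m!}\,\big[1+O(\gamma^{-1})\big]. \tag{12}
$$

*iii) Comparison with the exact eigenfunctions.* Call a quantity *negligible* if it is $O(\gamma^{-k})$ for any prescribed $k$ once $M$ is large enough. For a large constant $L$, define the weights

$$
\Phi=\max\{\tfrac12W^*-d(q,\Sigma),\,0\},\qquad G=e^{\gamma\Phi}(1+\gamma\Phi/L)^{-L},
$$

both even in $X$. The triangle inequality gives $\Phi\le d(q_+,\cdot)$, with equality only on $K$. Thus $\Phi\le W$, with a fixed positive gap on the support of $\nabla\chi$. It follows that $\|G(H-E)\phi\|$ is negligible.

On the half-plane $X>0$, the functions $\phi_\pm=\phi(X,Y)\pm\phi(-X,Y)$ satisfy the Neumann and Dirichlet conditions respectively. Let $\psi_\pm$ be their projections on the exact eigenfunctions, and put $r_\pm=\phi_\pm-\psi_\pm$. The spectral gap makes $E_\pm-E$ and $\|r_\pm\|$ negligible. Since $(H-E_\pm)r_\pm=(H-E_\pm)\phi_\pm$, the norm $\|G(H-E_\pm)r_\pm\|$ is negligible too.

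For $r=r_\pm$, integration by parts over $X>0$ gives

$$
\int\frac{|\nabla(Gr)|^2}{2\gamma}+\int(Q-E_\pm)G^2r^2=\int G^2r\,(H-E_\pm)r, \tag{13}
$$

where, because $|\nabla\Phi|^2\le2V$,

$$
Q=\gamma V-\frac{|\nabla\ln G|^2}{2\gamma}\ge\frac{L\gamma V}{L+\gamma\Phi}.
$$

There is a constant $C_0$ with $\Phi\le C_0\min(V,1)$. For $\gamma\ge L$, the set $\gamma V\ge L$ therefore has $Q\ge L\max(V,1)/(1+C_0)$, which exceeds $2E_\pm$ if $L$ is large. On the complementary set $G\le e^{C_0L}$, so its contribution is bounded by a multiple of $\|r\|^2$. Equation (13) then shows that $r_\pm$ is negligible in the norm

$$
\|r\|_G^2=\int_{X>0} G^2\big[|\nabla r|^2+(1+V)r^2\big].
$$

The same norms of $\phi_\pm$ and $\psi_\pm$ are bounded by a fixed power of $\gamma$.

*iv) The flux.* Green's formula gives exactly

$$
\Delta_{nm}\int_{X>0}\psi_+\psi_-=\frac1{2\gamma}\int_\Sigma\psi_+\,\partial_X\psi_-\,dY. \tag{14}
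$$

The integral on the left differs negligibly from one. On $\Sigma$ the weight is a constant $G_\Sigma$, with $G_\Sigma^{-2}=O(\gamma^{2L}e^{-\gamma W^*})$.

Replacing $\psi_\pm$ by $\phi_\pm$ on the right produces two errors. The first, $\int_\Sigma r_+\partial_X\phi_-$, is controlled by the trace inequality for $Gr_+$. For the second, $\int_\Sigma\psi_+\partial_Xr_-$, multiply $(H-E_-)r_-$ by $(G/G_\Sigma)^2\psi_+$ and integrate by parts once. This bounds it by a fixed power of $\gamma$ times

$$
G_\Sigma^{-2}\,\|\psi_+\|_G\,\big(\|r_-\|_G+\|G(H-E_-)r_-\|\big).
$$

Both errors are negligible multiples of $e^{-\gamma W^*}$. On $\Sigma$ we have $\phi_+\partial_X\phi_-=4\phi\,\partial_X\phi$, and so

$$
\Delta_{nm}=2\mathcal N^2\int\Big[|\partial_XW|A^2+\frac{A\,\partial_XA}{\gamma}\Big]_{X=0}e^{-\gamma F(y)}dy+O(\gamma^{-k}e^{-\gamma W^*}). \tag{15}
$$

The integral runs over a fixed small neighborhood of the crossing points. No condition on $F''$ has been used.

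### B. The critical region

We return to Eq. (1), where $\omega_1=2$ and $\omega_2=\omega$. Put $\epsilon=\alpha-\alpha_c$ and

$$
I(s)=\int_{-\infty}^\infty\mathrm{sech}^st\,dt=\frac{\sqrt\pi\,\Gamma(s/2)}{\Gamma\big((s+1)/2\big)} .
$$

At $\epsilon=0$, the trajectory from $(0,y)$ is $X=\tanh t$, $Y=y\,\mathrm{sech}^\omega t$ to first order in $y$. Hence $W=\tfrac23-U+W_4(X)Y^4+O(Y^6)$. By Eq. (4), the Hamilton–Jacobi equation at order $Y^4$ is

$$
-(1-X^2)W_4'+4\omega XW_4=\tfrac18\omega(\omega+2).
$$

The solution that is bounded at $X=1$ has $W_4(0)=\omega(\omega+2)I(4\omega)/16$.

Differentiating the Hamilton–Jacobi equation with respect to $\alpha$ gives $T\partial_\alpha W=\partial_\alpha V$. Since $dg/d\alpha=(1+\omega)^2$ at $\alpha_c$,

$$
\partial_\alpha F=2\int_0^\infty\partial_\alpha V\,dt=-\tfrac12(1+\omega)^2I(2\omega+2)\,y^2+O(y^4).
$$

Also $F(0)=4/3$ for every $\epsilon$. The Landau expansion is therefore

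$$
F=\tfrac43-a\epsilon y^2+by^4+O(y^6+|\epsilon|^3), \tag{16}
$$

$$
a=\tfrac12(1+\omega)^2I(2\omega+2),\qquad b=\tfrac18\omega(\omega+2)I(4\omega). \tag{17}
$$

Together with (I), the inequality $b>0$ shows that the bifurcation is continuous for every $\omega>0$. For small $\epsilon>0$ we get $W^*=\tfrac43-a^2\epsilon^2/4b+O(\epsilon^3)$.

On the critical instanton $\nabla^2W=(2+\omega)\tanh t$, and $\int_0^\infty(1-\tanh t)\,dt=\ln2$. At the origin, for $\epsilon=0$, it follows that

$$
\begin{gathered}
|\partial_XW|=1,\qquad A_0^2=2^{2+\omega},\\
\xi=\lim_{t\to\infty}e^{2t}(\tanh t-1)=-2,\qquad \partial_Y\eta=\lim_{t\to\infty}e^{\omega t}\mathrm{sech}^\omega t=2^\omega .
\end{gathered} \tag{18}
$$

By parity, these quantities change by $O(y^2+|\epsilon|)$ on $\Sigma$, and $\eta(0,0)=0$.

Introduce

$$
\tau=a\epsilon\sqrt{\frac\gamma b},\qquad \Lambda=2^\omega\sqrt{2\omega}\Big(\frac\gamma b\Big)^{1/4},\qquad \Delta_{\rm 1D}=8\sqrt{\frac{2\gamma}\pi}\,e^{-4\gamma/3}, \tag{19}
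$$

$$
P_m(\tau,\kappa)=\int_{-\infty}^\infty s^{2m}e^{-s^4+\tau s^2-\kappa s}ds,\qquad P_m(\tau)=P_m(\tau,0). \tag{20}
$$

Here $\Delta_{\rm 1D}$ is the usual leading-order splitting of the 1D quartic double well.

Substitute $y=(\gamma b)^{-1/4}s$ in Eq. (15), with $\tau$ bounded. The remainder of Eq. (16) contributes $O(\gamma^{-1/2}(1+s^6))$ to the exponent. The leading amplitude $\xi^n\eta^m$ has order $\gamma^{-m/4}$. Because of the factor $\eta^{m-2j}$ in $f_j$, the terms $\gamma^{-j}f_j$ and $\gamma^{-1}\partial_XA$ are smaller by at least $\gamma^{-1/2}$, up to polynomials in $s$. On a sufficiently small fixed $y$ interval, $e^{-\gamma(F-4/3)}\le Ce^{-s^4/2}$, so all these errors can be integrated. We obtain

$$
\boxed{\;\Delta_{nm}=\Delta_{\rm 1D}\,\frac{(16\gamma)^n}{n!}\,\frac{\Lambda^{2m+1}}{\sqrt{2\pi}\,m!}\,P_m(\tau)\,\big[1+O(\gamma^{-1/2})\big].\;} \tag{21}
$$

This is our main result. It holds for every $\omega>0$ and every fixed nonresonant doublet, uniformly for bounded $\tau$.

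At the bifurcation $P_m(0)=\tfrac12\Gamma\big(\tfrac{2m+1}4\big)$, so the prefactor scales as $\gamma^{3/4+n+m/2}$. For $\omega=1$ we have $\alpha_c=1/2$, $a=8/3$, $b=1/2$, and

$$
\Delta_{00}(\alpha_c)=\frac{2^{15/4}\,\Gamma(1/4)}{\pi}\,\gamma^{3/4}e^{-4\gamma/3}\big[1+O(\gamma^{-1/2})\big].
$$

### C. A formula for the whole region

Fix $\omega<2$, so that $\alpha_c$ lies inside the interval $0\le\alpha\le2/(2+\omega^2)$. If $F''$ vanished at a crossing point, differentiating the trajectories with respect to $y$ would give a zero mode. By Section II this happens only at $\alpha_c$.

For every other $\alpha$ in the interval, Laplace's method in Eq. (15) gives $\Delta_{00}=\Delta_G[1+O(\gamma^{-1})]$. The Gaussian value is a sum over the one or two crossing points,

$$
\Delta_G=4\sqrt{\frac{\gamma\omega}\pi}\;e^{-\gamma W^*}\sum\frac{|\partial_XW|A_0^2}{\sqrt{F''}} .
$$

For $\alpha<\alpha_c$, let $j(t)\sim e^{-\omega t}$ be the decaying transverse Jacobi field. Then $A_0^2=4/j(0)$ and $F''=-2j'(0)/j(0)$. The standard Pöschl–Teller Wronskian yields

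$$
\frac{\Delta_G}{\Delta_{\rm 1D}}=\Big[\frac{-\omega}{j(0)j'(0)}\Big]^{1/2}=\Big[\frac{\Gamma(\omega-\ell)\,\Gamma(\omega+\ell+1)}{\Gamma(\omega)\,\Gamma(\omega+1)}\Big]^{1/2}. \tag{22}
$$

A single factor removes the divergence at $\alpha_c$. Uniformly over the entire interval,

$$
\Delta_{00}=\Delta_G\,\Theta(\tau)\big[1+O(\gamma^{-1/2})\big],\qquad
\Theta=\begin{cases}\sqrt{|\tau|/\pi}\;P_0(\tau),&\tau<0,\\[2pt] \sqrt{\tau/2\pi}\;e^{-\tau^2/4}P_0(\tau),&\tau>0.\end{cases} \tag{23}
$$

At $\alpha_c$ the product is understood as its limit.

To prove Eq. (23), note that $\Theta=1+O(\tau^{-2})$ at large $|\tau|$, so only small $\epsilon$ needs attention. There $F$ is a smooth function of $y^2$ with positive second derivative. The Morse lemma gives a smooth odd coordinate $\tilde y(y)$ in which

$$
F=\mathrm{const}+b(\tilde y^2-z)^2,\qquad z=a\epsilon/2b+O(\epsilon^2).
$$

The amplitude, including the Jacobian, is smooth and positive in $\tilde y^2$. Under the weight $e^{-\gamma F}$, the mean of $|\tilde y^2-\max(z,0)|$ is $O(\gamma^{-1/2})$ uniformly in $z$. We may therefore freeze the amplitude at the minimum.

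The ratio of the remaining integral to its Gaussian approximation is $\Theta(\tilde\tau)$, with $\tilde\tau=2z\sqrt{\gamma b}=\tau[1+O(\epsilon)]$. Finally $|\tau\Theta'/\Theta|\le C/(1+|\tau|)$, so replacing $\tilde\tau$ by $\tau$ costs only $O(\gamma^{-1/2})$.

## IV. Anisotropy

Partial deuteration or an external field is modeled in Ref. [1] by adding $\beta(1-X^2)Y$ to the potential. Near $\alpha_c$ this term is bounded by $C|\beta|V$, so Section III A applies for small $\beta$. At the critical point,

$$
\partial_\beta F=2\int_0^\infty(1-X^2)Y\,dt=cy+O(y^3),\qquad c=I(\omega+2).
$$

Assign the weights $1,2,3$ to $y,\epsilon,\beta$. The symmetry $(y,\beta)\to(-y,-\beta)$ allows only even total weights in $F$. Hence

$$
F=\tfrac43+by^4-a\epsilon y^2+c\beta y+O(y^6+|\epsilon|^3+\beta^2).
$$

Similarly $\eta(0,y)=2^\omega y+O(|y|^3+|\epsilon y|+|\beta|)$, and the other factors in Eq. (15) change by $O(\beta)$. For $\beta=O(\gamma^{-3/4})$ the estimates of Section III B are unchanged. Thus Eq. (21) holds with the same error after the replacement

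$$
P_m(\tau)\to P_m(\tau,\kappa),\qquad \kappa=c\,b^{-1/4}\gamma^{3/4}\beta, \tag{24}
$$

uniformly for bounded $\tau$ and $\kappa$.

The quartic $s^4-\tau s^2+\kappa s$ has a second local minimum when $8\tau^3>27\kappa^2$. To leading order, the second tunneling trajectory found numerically in Ref. [1] therefore appears at

$$
\alpha=\alpha_c+\frac3{2a}\,(bc^2\beta^2)^{1/3}.
$$

The functions $P_m$ are entire, so the limiting form of the splitting has no singularity on this line.

## V. Experimental consequences

**Position of the peak.** By Eq. (23), the reduced splitting $\Delta_{00}e^{\gamma W^*}$ is of order $\gamma^{3/4}(1+|\tau|)^{-1/2}$. Its maximum therefore lies in the critical region. Its limiting shape there is the increasing function $P_0(\tau)$ for $\tau<0$, and $e^{-\tau^2/4}P_0(\tau)$ for $\tau>0$.

Integration by parts gives $4P_0''=2\tau P_0'+P_0$. At any stationary point, $\ln P_0-\tau^2/4$ then has second derivative $-1/4$, so the maximum is unique. It solves $2P_0'=\tau P_0$, and the series $P_0=\tfrac12\sum_k\Gamma(\tfrac k2+\tfrac14)\tau^k/k!$ gives $\tau_*\approx1.08$. Thus

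$$
\alpha_{\rm peak}=\frac1{1+\omega}+\frac{\tau_*\sqrt b}{a\sqrt\gamma}+o(\gamma^{-1/2}). \tag{25}
$$

For $\omega=1$ and $\gamma=20$ the first two terms give $0.564$, close to the value $0.56$ of Ref. [1]. The instability itself is at $1/2$. The zero-point criterion in Eq. (12) of Ref. [1] gives a value that tends to zero as $\gamma^{-2/3}$, so it does not locate the peak at large $\gamma$.

**A universal ratio.** Reference [1] points out that the exponential factor hides the critical prefactor from measurement. That factor cancels between doublets of the same molecule. For noninteger $\omega$ the doublets $(0,0)$, $(0,1)$ and $(0,2)$ are nonresonant, and

$$
\frac{\Delta_{00}\Delta_{02}}{\Delta_{01}^2}=\frac{P_0P_2}{2P_1^2}+O(\gamma^{-1/2}).
$$

This is half the kurtosis of the tunneling channel, an analogue of Binder's cumulant [15]. At $\kappa=0$ it tends to $3/2$ as $\tau\to-\infty$ and to $1/2$ as $\tau\to+\infty$. At the bifurcation,

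$$
\boxed{\;\frac{\Delta_{00}\Delta_{02}}{\Delta_{01}^2}=\frac{\Gamma(1/4)^4}{16\pi^2}+O(\gamma^{-1/2}),\qquad \frac{\Gamma(1/4)^4}{16\pi^2}\approx1.094.\;} \tag{26}
$$

Equation (26) is not special to the potential (1). Take any potential of Section III A that is even in $Y$ and has noninteger $2\omega_2/\omega_1$, where $\omega_2$ is the transverse frequency. Suppose its only instanton is straight, with $F''(0)=0<F''''(0)$. Then $\partial_Y\eta(0,0)\ne0$, because $\eta$ is transported from the well by an invertible flow. The substitution of Section III B gives

$$
\Delta_{0m}=C_1C_2^m\,\frac{P_m(0)}{m!}\big[1+O(\gamma^{-1/2})\big],\qquad m=0,1,2,
$$

with $C_1,C_2$ independent of $m$. Both cancel in Eq. (26).

**Three dimensions.** Reference [1] suggests that the effect is stronger for the 3D potential obtained by replacing $Y^2$ with $Y_1^2+Y_2^2$. Its instantons lie in planes through the $X$ axis, since angular motion only adds kinetic action. For the ground doublet the proof of Eq. (15) is independent of the dimension. The normalization gains a factor $\sqrt{\gamma\omega/\pi}$, and $A_0^2$ at the critical origin gains a factor $2^\omega$. The integral over the dividing plane is elementary, and for bounded $\tau$

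$$
\Delta^{\rm 3D}=\frac{\sqrt\pi}4\,\Delta_{\rm 1D}\,\Lambda^2\,e^{\tau^2/4}\,\mathrm{erfc}(-\tau/2)\,\big[1+O(\gamma^{-1/2})\big]. \tag{27}
$$

The enhancement is indeed larger, $\gamma^{1/2}$ instead of $\gamma^{1/4}$. However, the limiting form of $\Delta^{\rm 3D}e^{\gamma W^*}$ increases monotonically with $\tau$, so the peak is replaced by a step.

## VI. Conclusion

In the parameter region of Ref. [1], the paths of least action bifurcate only on the line $\alpha_c=1/(1+\omega)$, and they do so continuously. Quantum fluctuations round the bifurcation over $|\alpha-\alpha_c|\sim\gamma^{-1/2}$ and $|\beta|\sim\gamma^{-3/4}$. Equations (21) and (24) give all nonresonant low-lying splittings in this window, and Eq. (23) joins the ground state result to both Gaussian regimes. Equation (26) identifies the bifurcation from three measured splittings.

The results are asymptotic in $\gamma$, and we have not evaluated the constants in the error terms. Resonant doublets, such as $(0,2)$ and $(1,0)$ at $\omega=1$, are excluded. Away from the critical region we have not counted the bent instantons for $\beta\ne0$ or for $g\alpha>2$.
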